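\documentclass[10pt,conference,letterpaper,onecolumn]{IEEEtran}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\floor}[1]{\left\lfloor{#1}\right\rfloor}
\newcommand{\W}{\mathcal{W}}

\title{A Short Proof of the Order-Optimality of\\ Multi-Level Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
In the heterogeneous-network model of Hachem, Karamchandani, and Diggavi, content falls into $L$ popularity levels and each user reads up to $D$ neighboring caches. They showed that sharing the cache memory among the levels comes within a factor $37(D+1)^3L^3$ of the optimal broadcast rate, and later reduced the factor to $9909D$. Both proofs are long case analyses that need widely separated popularities. We give a short proof of the factor $4(D+2)$, with no separation assumption. Two telescoping entropy sums show that the cut-set bounds of the individual levels can be added. One elementary inequality then matches this sum to the rate of the scheme, level by level.
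\end{abstract}

\section{Introduction}\label{sec:intro}

A heterogeneous wireless network can deliver a file in two ways: from storage at nearby access points, or through a base-station broadcast that every user hears. Coded caching \cite{MN14,MN15} fills the storage so that one broadcast is useful to many users at once. When some files are more popular than others, the designer must also decide how much storage each of them deserves.

Hachem, Karamchandani, and Diggavi \cite{HKD} answered this with a scheme called ML-PAMA, which splits each cache among $L$ popularity levels and serves the levels separately. Their main theorem says that its rate is within a factor $37(D+1)^3L^3$ of the information-theoretic optimum, where $D$ bounds the number of caches that a user reads. The simplest later proofs that we know of are theirs as well. For a variant of the allocation, they give the factor $192$ when $D=1$ \cite{HKDusers} and $9909D$ in general \cite{HKDjournal}. All three proofs combine many broadcasts, subdivide the partially stored levels, and tune integer parameters separately in several regimes. All three assume large ratios between the popularities.

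The proof given here has two steps.
{\sf (1)} \emph{Adding cut-set bounds}: we measure the fraction of each level that a window of caches leaves undetermined. A small fraction costs memory and a large fraction costs rate, and each cost adds up over the levels. The result is a lower bound with a free real slope.
{\sf (2)} \emph{Matching the scheme}: we read the slope off the memory allocation and choose the window lengths by one formula. The rate expression of the scheme then appears directly in the lower bound.

Sections~\ref{sec:model} and~\ref{sec:results} give the model and the theorem. Sections~\ref{sec:prelim} and~\ref{sec:scheme} recall the scheme, and Section~\ref{sec:converse} states the lower bound. Sections~\ref{sec:discussion} and~\ref{sec:related} discuss the result and its sources. The whole proof is in Appendices~\ref{app:gap} and~\ref{app:converse}, which use only basic properties of entropy and Fano's inequality. Appendix~\ref{app:feasible} treats a second description of the scheme and is not needed for the theorem.

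\section{Problem setup and notation}\label{sec:model}

We use the model of \cite{HKD}. Level $i\in\{1,\ldots,L\}$ consists of $N_i$ files, and all files are independent and uniform on $F$ bits. There are $K$ caches on a cycle, indexed modulo $K$. Before any request is known, cache $k$ is filled with content $Z_k$ of at most $MF$ bits.

For every $i$ and $k$, there are $U_i\ge1$ users who read caches $k,\ldots,k+d_i-1$ and who each request a file of level $i$. Here $1\le d_i\le\min\{D,K\}$. Given the requests, the base station broadcasts at most $RF$ bits. The pair $(R,M)$ is \emph{achievable} if, for every choice of requests, all users decode their files with an error probability that vanishes as $F\to\infty$. The infimum of such $R$, over all placement and delivery strategies, is $R^\ast(M)$.

For a level $i$ and a set of levels $A$, we write
\[
\rho_i=\sqrt{N_i/U_i},\qquad
S_A=\sum_{i\in A}\sqrt{N_iU_i}=\sum_{i\in A}U_i\rho_i,\qquad
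T_A=\sum_{i\in A}\frac{N_i}{d_i}.
\]
We also fix the constant
\[
c=\bigl(1+\sqrt{D+1}\bigr)^2\le 2(D+2).
\]

\subsection{Regularity conditions}

We keep the first condition of \cite{HKD}, that $N_i\ge KU_i$ for all $i$. We drop the second, which separates the popularities $U_i/N_i$. The popularities may be arbitrary, even equal, and the degrees $d_i$ may come in any order.

\section{Main theoretical results}\label{sec:results}

\subsection{Caching-and-delivery scheme (ML-PAMA)}

The scheme reserves memory $m_i$ for level $i$ in each cache, with $\sum_i m_i\le M$, and sends one message per level. Its rate is
\[
R(M)=\sum_{i=1}^L R_i(m_i),
\]
where $R_i$ is the single-level rate \eqref{eq:single} and $m_i$ is the allocation \eqref{eq:pama}. Both are those of \cite{HKD}.

\subsection{Order-optimality of the scheme}

\begin{theorem}\label{thm:main}
For all $K$, $L$, and $\{N_i,U_i,d_i\}_i$ as above, and all $M\ge0$, the rate of ML-PAMA satisfies
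\[
R(M)\le 2c\,R^\ast(M)\le 4(D+2)\,R^\ast(M).
\]
\end{theorem}

Since $4(D+2)\le37(D+1)^3L^3$, this contains \cite[Theorem~2]{HKD}. The proof is in Appendix~\ref{app:gap}.

The allocation depends on a partition of the levels, which \cite{HKD} describes in two ways: by an explicit algorithm, and by a set of inequalities called $M$-feasibility. The two do not always agree. Theorem~\ref{thm:main} concerns the partition that the algorithm returns. Section~\ref{sec:which} gives the corresponding result for $M$-feasible partitions, and shows that these cannot be chosen arbitrarily.

\section{Preliminaries}\label{sec:prelim}

Suppose that $n$ users each have a private cache holding a random fraction $p$ of every file. The decentralized scheme of \cite{MN15} then serves any requests at rate $\frac{1-p}{p}\bigl(1-(1-p)^n\bigr)$ as $F\to\infty$.

In \cite{HKD}, this scheme is applied to level $i$ with memory $m\le N_i/d_i$ as follows. Each file is cut into $d_i$ equal parts, and cache $k$ stores a fraction $p=d_im/N_i$ of part $k\bmod d_i$ of every file. Each cache is read by $d_iU_i$ users of this level, so each part is delivered in $d_iU_i$ rounds on $K/d_i$ caches. The resulting rate is%
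\footnote{This construction presupposes that $d_i$ divides $K$. Like \cite{HKD}, we define $R(M)$ through \eqref{eq:single} for every $K$, and our proofs use no divisibility. If $K=qd_i+r$ with $0<r<d_i$, one can encode each file with a $(d_i+r,d_i)$ MDS code, assign $d_i$ coded parts periodically to $qd_i$ consecutive caches, and assign one further part to each remaining cache. Every user then sees $d_i$ distinct parts. The remaining caches add $rU_i(1-p)\le R_i(m)$ to the rate, so at most twice \eqref{eq:single} is achievable.}
\begin{equation}\label{eq:single}
R_i(m)=d_iU_i\,\frac{1-p}{p}\Bigl(1-(1-p)^{K/d_i}\Bigr),\qquad p=\frac{d_im}{N_i},
\end{equation}
with $R_i(0)=KU_i$. Note that $R_i(N_i/d_i)=0$. By Bernoulli's inequality, the last factor in \eqref{eq:single} is at most $\min\{1,pK/d_i\}$. Hence
\begin{align}
R_i(m)&\le U_i\,(N_i/m-d_i),\label{eq:hyperbola}\\
R_i(m)&\le KU_i\,(1-d_im/N_i).\label{eq:line}
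\end{align}

\section{Caching-and-delivery strategy}\label{sec:scheme}

We now recall the allocation \cite[Definition~2 and Algorithm~2]{HKD}. It partitions the levels into a set $H$ that gets no memory, a set $J$ that is fully stored, and a set $I$ that shares the rest.

Give level $i$ an \emph{entry} threshold $\rho_i/K$ and an \emph{exit} threshold $\rho_i/d_i$. Sort all thresholds as $\tau_1\le\cdots\le\tau_{2L}$, breaking ties so that each level's entry precedes its exit. Start with every level in $H$. Step $t$ moves the level that owns $\tau_t$ from $H$ to $I$ if $\tau_t$ is an entry, and from $I$ to $J$ if it is an exit. Let $(H_t,I_t,J_t)$ be the partition after $t$ steps, and put
\[
Y_t=T_{J_{t-1}}+\tau_tS_{I_{t-1}}\quad(1\le t\le 2L),\qquad Y_{2L+1}=\infty.
\]
Since $Y_1=0$, there is a $t$ with $Y_t\le M<Y_{t+1}$. The scheme takes $(H,I,J)=(H_t,I_t,J_t)$ and allocates
\begin{equation}\label{eq:pama}
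m_h=0\ \ (h\in H),\qquad
m_i=\tilde M\sqrt{N_iU_i}\ \ (i\in I),\qquad
m_j=\frac{N_j}{d_j}\ \ (j\in J),
\end{equation}
where $\tilde M=(M-T_J)/S_I$.

The identity $(\rho_l/d_l)\sqrt{N_lU_l}=N_l/d_l$ gives
\begin{equation}\label{eq:Y}
Y_t=\begin{cases}
T_J+\tau_tS_I&\text{if step $t$ is an exit,}\\
T_J+\tau_tS_{I\setminus\{l\}}&\text{if step $t$ is the entry of level $l$.}
\end{cases}
\end{equation}
If $t=2L$, then every level is in $J$ and $R(M)=0$. Otherwise $Y_{t+1}=T_J+\tau_{t+1}S_I$. In that case $Y_t\le M<Y_{t+1}$ forces $I\ne\emptyset$ and $0\le\tilde M<\tau_{t+1}$. In particular $m_i\le N_i/d_i$ for all $i$, so the allocation is valid.

\section{Information-theoretic impossibility results}\label{sec:converse}

A window of $s\ge d_i$ consecutive caches contains all the caches of at least $(s-d_i+1)U_i$ users of level $i$, and this yields a cut-set bound for that level. The next theorem adds these bounds, with a different window length for each level, while paying for the memory only once.

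\begin{theorem}\label{thm:converse}
For every real $\lambda\ge0$ and all integers $s_i\in\{d_i,\ldots,K\}$,
\[
R^\ast(M)+\lambda M\ \ge\ \sum_{i=1}^L\min\left\{(s_i-d_i+1)U_i\,,\ \frac{\lambda N_i}{s_i}\right\}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:converse}. Earlier bounds of this shape combine several broadcasts, whose number fixes the slope and whose requests must be scheduled consistently across overlapping windows. Our proof looks at one broadcast at a time. It needs no schedule, and the slope $\lambda$ is chosen only at the end.

\section{Discussion}\label{sec:discussion}

\subsection{Size of the gap}

The factor $2$ in Theorem~\ref{thm:main} is lost only just after a level enters $I$. A small change to the allocation removes it (Remark~\ref{rem:best}). The best memory split is therefore within a factor $c=D+O(\sqrt D)$ of the optimum, and $c<5.83$ when $D=1$.

The linear dependence on $D$ cannot be removed from Theorem~\ref{thm:main}, as a known example shows (see \cite{RK}). Take $L=1$, $U_1=1$, $d_1=D$, $K=D+1$, and $M=N_1/K$. Cut each file into $K$ parts and let cache $k$ hold part $k$ of every file. Each user misses one part of its file, and all other users can read that part. A single XOR thus gives $R^\ast(M)\le1/K$, whereas \eqref{eq:single} gives $R(M)\ge D(1-p)=D/K$.

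\subsection{Choice of the partition}\label{sec:which}

In \cite[Definition~1]{HKD}, a partition $(H',I',J')$ is called \emph{$M$-feasible} if, with $\nu=(M-T_{J'})/S_{I'}$,
\begin{equation}\label{eq:feasible}
M<T_{J'}+\frac{\rho_h}{K}S_{I'}+\frac{N_h}{K}\ \ (h\in H'),\qquad
\frac{\rho_i}{K}\le\nu\le\frac{\rho_i}{d_i}\ \ (i\in I'),\qquad
\frac{\rho_j}{d_j}<\nu\ \ (j\in J').
\end{equation}
If $I'$ is empty, we require $M\ge T_{J'}$ and set $\nu=\infty$. Memory is then allocated as in \eqref{eq:pama}, with $\nu$ in place of $\tilde M$.

The text of \cite{HKD} permits any $M$-feasible partition. Read literally, this makes the theorem false. Fix an integer $q\ge2$, as large as the separation condition demands, and let
\[
d_1=d_2=d_3=1,\quad (U_1,U_2,U_3)=(K,1,K),\quad (N_1,N_2,N_3)=(K^2,qK,q^2K^2),\quad M=N_1+N_2.
\]
The partition $(\{3\},\{2\},\{1\})$ is $M$-feasible, with $\nu=\rho_2$, and its rate is $K^2$. By \eqref{eq:hyperbola}, the allocation $(K^2/2,\,N_2,\,K^2/2)$ has rate at most $2q^2K$. The ratio is unbounded as $K\to\infty$.

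Some rule for selecting the partition is therefore necessary. The algorithm of Section~\ref{sec:scheme} is one, although its output can violate \eqref{eq:feasible} just after an entry. One can also insist on \eqref{eq:feasible}.

\begin{proposition}\label{prop:feasible}
If $K>D$, then for every $M\ge0$ there is an $M$-feasible partition whose rate is at most $\frac{K}{K-D}\,c\,R^\ast(M)$.
\end{proposition}

This factor is at most $(D+1)c\le37(D+1)^3L^3$, and it is at most $2c$ once $K\ge2D$. The latter range includes every $K$ for which \cite{HKD} analyzes $M$-feasible partitions, since that proof switches to another scheme for small $K$. Appendix~\ref{app:feasible} proves the proposition and says which partitions qualify.

\section{Related work}\label{sec:related}

Coded caching and its cut-set bounds are due to Maddah-Ali and Niesen \cite{MN14,MN15}. The model and the scheme studied here are from \cite{HKD}. The closest results are \cite{HKDusers,HKDjournal}, which remove the dependence on $L$ by summing one cut-set term per level. We owe the form of Theorem~\ref{thm:converse} to those papers. For $D=1$, the lower bound of \cite{HKDusers} is the case in which $\lambda=t/b$ for positive integers $t$ and $b$, and all window lengths are multiples of $t$ not exceeding $K/2$.

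Each of our two telescoping sums has a precedent. The one for the memory is the converse argument of symmetrical multilevel diversity coding \cite{RYH}, in the sliding-window form of Jiang, Marukala, and Liu \cite{JML}. In \cite{HKD,HKDusers,HKDjournal} it is applied to caches and broadcasts jointly. The one for the broadcast reveals more and more side information and then averages over requests. It adapts the single-level converses of Wang, Saeedi Bidokhti, and Wigger \cite{WSW} and of Yu, Maddah-Ali, and Avestimehr \cite{YMA}. With $L=U_1=d_1=1$ and $\lambda=s^2/N_1$, Theorem~\ref{thm:converse} is the bound $R^\ast(M)\ge s-s^2M/N_1$ of \cite{WSW}.

Our contribution is to run the two sums separately, linked by one number per level, and to replace the regime-by-regime gap analysis by Lemma~\ref{lem:window}.

In related models, Sahraei and Gastpar \cite{SG} show that memory-sharing is exactly optimal for libraries with equally many files, and Reddy and Karamchandani \cite{RK} give improved schemes for a single level with multi-access.

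\appendices

\section{Proof of the order-optimality of ML-PAMA (Theorem~\ref{thm:main})}\label{app:gap}

\subsection{Choice of the window length}

\begin{lemma}\label{lem:window}
For every integer $d\in\{1,\ldots,D\}$ and real $x\ge d$, there is an integer $s\in[d,x]$ such that
\[
\min\left\{c\,(s-d+1)\,,\ x^2/s\right\}\ \ge\ 2x-d.
\]
\end{lemma}

\begin{proof}
Let $v=2x-d$ and $s=\floor{x^2/v}$, so that $x^2/s\ge v$. Since $v\ge x$ and $x^2/v=d+(x-d)^2/v$, we have $d\le s\le x$. The same identity shows that $u=s-d+1\ge1$ exceeds $(x-d)^2/v$. Hence
\[
v=d+2(x-d)\le Du+2\sqrt{uv}.
\]
Dividing by $u$ gives $\bigl(\sqrt{v/u}-1\bigr)^2\le D+1$, and so $v\le cu$.
\end{proof}

\subsection{Gap analysis}

Take $t$, $(H,I,J)$, and $\tilde M$ from Section~\ref{sec:scheme}. We may assume $t<2L$, as otherwise $R(M)=0$. Put
\[
\mu=\max\{\tilde M,\tau_t\},\qquad \theta=\tilde M/\mu\in[0,1],\qquad x_i=\rho_i/\mu.
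\]
Because $\tau_t\le\mu\le\tau_{t+1}$, the construction of the partition gives
\[
x_h\ge K\ \ (h\in H),\qquad d_i\le x_i\le K\ \ (i\in I),\qquad x_j\le d_j\ \ (j\in J).
\]
Note that $\sum_{i\in A}U_ix_i=S_A/\mu$ for every set $A$. Define the nonnegative quantities
\[
B=\sum_{h\in H}KU_h+\sum_{i\in I}U_i(x_i-d_i),\qquad \Delta=(1-\theta)\frac{S_I}{\mu}.
\]
When $\theta=1$, we have $\Delta=0$, and $B$ is the rate expression of \cite[Theorem~1]{HKD}. Theorem~\ref{thm:main} follows from the two inequalities
\[
c\,R^\ast(M)\ge B+\Delta\qquad\text{and}\qquad R(M)\le B+2\Delta.
\]

\emph{The optimal rate.} Apply Theorem~\ref{thm:converse} with $\lambda=1/(c\mu^2)$ and multiply by $c$:
\begin{equation}\label{eq:scaled}
c\,R^\ast(M)+\frac{M}{\mu^2}\ \ge\ \sum_{i=1}^LU_i\min\left\{c\,(s_i-d_i+1)\,,\ \frac{x_i^2}{s_i}\right\}.
\end{equation}
We choose the window lengths as follows.
\begin{itemize}
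\item For $h\in H$, use Lemma~\ref{lem:window} with $x=K\le x_h$. The term is at least $U_h(2K-d_h)\ge KU_h$.
\item For $i\in I$, use Lemma~\ref{lem:window} with $x=x_i\le K$. The term is at least $U_i(x_i-d_i)+U_ix_i$.
\item For $j\in J$, take $s_j=d_j$. Since $x_j^2/d_j\le d_j\le c$, the term equals $U_jx_j^2/d_j=N_j/(d_j\mu^2)$.
\end{itemize}
The right side of \eqref{eq:scaled} is thus at least $B+S_I/\mu+T_J/\mu^2$. Subtracting $M/\mu^2=\theta S_I/\mu+T_J/\mu^2$ leaves $c\,R^\ast(M)\ge B+\Delta$.

\emph{The rate of the scheme.} A level $h\in H$ has rate $KU_h$, and a level in $J$ has rate $0$. A level $i\in I$ has memory $m_i=\theta N_i/x_i$. If $\theta=1$, then \eqref{eq:hyperbola} gives $R(M)\le B$ at once.

If $\theta<1$, then $\mu=\tau_t$ and $Y_t\le M<T_J+\tau_tS_I$. By \eqref{eq:Y}, step $t$ is the entry of some level $l$. Thus $x_l=K$, and $Y_t\le M$ reads $S_{I\setminus\{l\}}\le\theta S_I$. If $I$ contains levels other than $l$, then $\theta>0$, and by \eqref{eq:hyperbola} their rates exceed their terms in $B$ by a total of at most
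\[
\sum_{i\in I\setminus\{l\}}U_i\left(\frac{x_i}{\theta}-x_i\right)=\frac{1-\theta}{\theta}\cdot\frac{S_{I\setminus\{l\}}}{\mu}\le\Delta.
\]
For level $l$, we use \eqref{eq:line} and $d_lU_l\le x_lU_l\le S_I/\mu$ to get
\[
R_l(m_l)\le U_l(K-\theta d_l)=U_l(x_l-d_l)+(1-\theta)d_lU_l\le U_l(x_l-d_l)+\Delta.
\]
Hence $R(M)\le B+2\Delta$, which completes the proof.\qed

\begin{remark}\label{rem:best}
When $\theta<1$, one can instead give each $i\in I\setminus\{l\}$ the memory $N_i/x_i$, and give level $l$ the remainder $M-Y_t=N_l/K-\mu^2\Delta$. Since $\mu^2=N_l/(K^2U_l)$, the bounds \eqref{eq:hyperbola} and \eqref{eq:line} show that the rate is then at most $B+(d_l/K)\Delta\le c\,R^\ast(M)$.
\end{remark}

\section{Proof of the lower bound on the optimal rate (Theorem~\ref{thm:converse})}\label{app:converse}

\subsection{Sliding-window entropy inequality}

The following inequality is from \cite{JML}. We include its short proof.

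\begin{lemma}\label{lem:sliding}
For discrete random variables $C$ and $G_1,\ldots,G_n$, with indices modulo $n$, the quantity
\[
\frac{1}{sn}\sum_{k=1}^nH(G_{k+1},\ldots,G_{k+s}\mid C)
\]
is nonincreasing in $s\in\{1,\ldots,n\}$.
\end{lemma}

\begin{proof}
By the chain rule, it is the mean of $\delta_0,\ldots,\delta_{s-1}$, where $\delta_r=\frac1n\sum_kH(G_k\mid G_{k-1},\ldots,G_{k-r},C)$. The sequence $\delta_r$ is nonincreasing, because conditioning does not increase entropy.
\end{proof}

\subsection{Proof of the bound}

Relabel the levels so that $s_1\le\cdots\le s_L$, and set $s_{L+1}=K$. Fix a scheme that achieves $(R,M)$. Let $\W^i$ denote the files of level $i$, and let $\W^{<i}$ denote those of all earlier levels. For $1\le i\le L+1$, write
\[
Z_k^s=(Z_{k+1},\ldots,Z_{k+s}),\qquad C_{k,i}=\bigl(Z_k^{s_i},\W^{<i}\bigr).
\]
For $i\le L$, let $n_i=(s_i-d_i+1)U_i$, so that $n_i\le KU_i\le N_i$, and define
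\[
e_i=\frac1K\sum_{k=1}^K\frac{H(\W^i\mid C_{k,i})}{N_iF}\ \in[0,1].
\]
This is the average fraction of level $i$ left undetermined by $s_i$ consecutive caches and the earlier levels. We will show that, as $F\to\infty$,
\begin{equation}\label{eq:two}
M\ge\sum_{i=1}^L(1-e_i)\frac{N_i}{s_i}\qquad\text{and}\qquad R\ge\sum_{i=1}^Le_in_i-o(1).
\end{equation}
In the resulting bound on $R+\lambda M$, level $i$ contributes a convex combination of $n_i$ and $\lambda N_i/s_i$, which is at least their minimum. The theorem follows by letting $F\to\infty$ and taking the infimum over $R$.

\emph{The memory.} Let $g_i=\frac{1}{s_iK}\sum_kH(Z_k^{s_i}\mid\W^{<i})$. Then $g_1\le MF$ and $g_{L+1}\ge0$. Since $s_i\le s_{i+1}$, Lemma~\ref{lem:sliding} applied to the caches gives $g_{i+1}\le\frac{1}{s_iK}\sum_kH(Z_k^{s_i}\mid\W^{<i},\W^i)$. Therefore
\[
g_i-g_{i+1}\ \ge\ \frac{1}{s_iK}\sum_{k=1}^KI\bigl(Z_k^{s_i};\W^i\mid\W^{<i}\bigr)\ =\ (1-e_i)\frac{N_iF}{s_i},
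\]
where the equality uses $H(\W^i\mid\W^{<i})=N_iF$. Summing over $i$ proves the first inequality in \eqref{eq:two}.

\emph{The broadcast.} Fix $k$. For each level $i$, consider the $n_i$ users of that level whose first cache is one of $k+1,\ldots,k+s_i-d_i+1$. They read only caches in $Z_k^{s_i}$. Arrange the $N_i$ files of the level on a cycle, and let these users request a block $V_i$ of $n_i$ consecutive files. Fix all other requests arbitrarily, and let $X$ be the broadcast.

Fano's inequality gives $H(V_i\mid X,C_{k,i})=o(F)$. Since $C_{k,i+1}$ contains both $C_{k,i}$ and $V_i$,
\[
H(X\mid C_{k,i})-H(X\mid C_{k,i+1})\ \ge\ I(X;V_i\mid C_{k,i})\ =\ H(V_i\mid C_{k,i})-o(F).
\]
Summing over $i$ gives
\[
RF\ \ge\ H(X\mid C_{k,1})\ \ge\ \sum_{i=1}^LH(V_i\mid C_{k,i})-o(F).
\]
This holds for each of the finitely many choices of the blocks, and $C_{k,i}$ does not depend on that choice. By Lemma~\ref{lem:sliding} applied to the files of level $i$, with window lengths $n_i$ and $N_i$, the average of $H(V_i\mid C_{k,i})$ over the $N_i$ positions of $V_i$ is at least $(n_i/N_i)\,H(\W^i\mid C_{k,i})$. Averaging over all positions and then over $k$ proves the second inequality in \eqref{eq:two}.\qed

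\section{Proof of the bound for $M$-feasible partitions (Proposition~\ref{prop:feasible})}\label{app:feasible}

If $M\ge\sum_iN_i/d_i$, put every level in $J'$. Otherwise, keep the notation of Appendix~\ref{app:gap} and let
\[
A=\{i:x_i<K\},\qquad
w_i(z)=\min\bigl\{z\sqrt{N_iU_i}\,,\,N_i/d_i\bigr\},\qquad
r_i=U_i\max\bigl\{\min\{x_i,K\}-d_i\,,\,0\bigr\}.
\]
Then $\sum_ir_i\le B\le c\,R^\ast(M)$. Also $\sum_{i\in A}w_i(\mu)\le M$, because $A\subseteq I\cup J$, and $l\notin A$ when $\theta<1$. We show that every $M$-feasible partition with $H'\cap A=\emptyset$ satisfies the bound, and that one exists.

\emph{The bound.} A level $h\in H'$ has $x_h\ge K$, so its rate $KU_h$ is at most $\frac{K}{K-D}r_h$. Levels in $J'$ have rate $0$. By \eqref{eq:hyperbola}, a level $i\in I'$ has rate at most $U_i(\rho_i/\nu-d_i)$. If $\nu\ge\mu$, this is at most $r_i$. If $\nu<\mu$, then \eqref{eq:feasible} forces $I'\cup J'=A$, and so
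\[
M=\sum_{i\in A}w_i(\nu)\le\sum_{i\in A}w_i(\mu)\le M.
\]
Thus $w_i(\nu)=w_i(\mu)$ for every $i\in I'$. Since $\nu<\mu$, this means $\rho_i/\nu=d_i$, and the rate of level $i$ is $0$. Summing over the levels gives the bound.

\emph{Existence.} Start with $A'=A$ and scan the other levels in order of increasing $\rho_h$. Add $h$ to $A'$ if $\sum_{i\in A'\cup\{h\}}w_i(\rho_h/K)\le M$, and put it in $H'$ otherwise. At the end, let
\[
\nu=\sup\Bigl\{z\ge0:\sum_{i\in A'}w_i(z)\le M\Bigr\},\qquad
J'=\{j\in A':\rho_j/d_j<\nu\},\qquad I'=A'\setminus J'.
\]
If $\nu$ is finite, then $I'\ne\emptyset$ and $M=T_{J'}+\nu S_{I'}$. If not, then $I'=\emptyset$ and $M\ge T_{J'}$. We have $\nu\ge\rho_h/K\ge\mu$ for the last level $h$ added, and $\nu\ge\mu$ if none was added. Hence $\nu\ge\rho_i/K$ for all $i\in A'$. Finally, each $h\in H'$ satisfies
\[
M<\sum_{i\in A'\cup\{h\}}w_i(\rho_h/K)\le T_{J'}+\frac{\rho_h}{K}S_{I'}+\frac{N_h}{K}.
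\]
All the conditions in \eqref{eq:feasible} therefore hold.\qed

\end{document}
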